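\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\X}{\mathbf X}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\vr}{\varrho}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Transonic shocks with a large, rough exit pressure]{Transonic Shock Flows with an External Force and a Large, Rough Exit Pressure}
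\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady isentropic Euler flows with a transonic shock in a flat nozzle under an axial force. Weng and Yang proved that a planar shock in two dimensions persists under small $C^{2,\alpha}$ perturbations of the exit pressure when the force is positive. We show that the exit pressure may be any measurable function with values in a given compact subset of the subsonic range, provided that it is close to the background value in $L^1$. The positivity of the force is replaced by a condition which is necessary and sufficient. For such data the axial velocity cannot always remain positive. In rectangular nozzles of any dimension, we also prove a uniform estimate and local uniqueness for small Dini continuous perturbations, and we show that this estimate fails for every modulus of continuity which is not Dini. The main tool in two dimensions is a conservation law for the flow angle whose flux has a coercive determinant.
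\end{abstract}
\maketitle

\section{Introduction and main results}

The transonic shock problem of Courant and Friedrichs \cite{CF} asks for a steady nozzle flow which enters at supersonic speed, crosses a shock, and leaves with a prescribed pressure. In a flat nozzle without forces the position of a normal shock is arbitrary, so some further effect has to select it. The effect of the walls was analysed in two dimensions by Li, Xin and Yin \cite{LXY} and by Fang and Xin \cite{FX}. In three dimensions, Liu, Xu and Yuan \cite{LiuXY} treated spherical shocks under a structural condition on the background, Weng and Xin \cite{WX} treated cylindrical shocks without such a condition, and Yuan and Zhao \cite{YZ} studied friction.

Weng and Yang \cite{WY} showed that a positive axial force also selects the shock, and proved its structural stability in two dimensions. Weng, Zhang and Zhou \cite{WZZ} extended this to three dimensional rectangular nozzles. In both papers the perturbation of the exit pressure is small in $C^{2,\alpha}$ and satisfies compatibility conditions at the walls. Zhang \cite{Z} considered axisymmetric flows with perturbed walls and small $C^{1,\alpha}$ perturbations of the exit pressure. More recently, Weng and Yang \cite{WY2} treated the full Euler system under a small force of either sign, again with small $C^{2,\alpha}$ data. The aim of this paper is to find out how much of the smallness, the regularity and the sign condition in \cite{WY} is needed.

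Let $D=\prod_{i=1}^d(0,l_i)$, $d\geq1$. In the nozzle $\{(x,y):L_0<x<L_1,\ y\in D\}$ we consider
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\qquad p=\rho^\gamma,\quad\gamma>1 .
\end{equation}
Here $\bu=(u,v)\in\mathbb R\times\mathbb R^d$. We write $U=(\rho,\bu)$ and
\[
c^2=\gamma\rho^{\gamma-1},\qquad h=\frac{c^2}{\gamma-1},\qquad B=\frac12|\bu|^2+h-\Phi .
\]
Unless stated otherwise, $\Phi=\bar\Phi(x)$. The force $f=\bar\Phi'$ is smooth and may change sign.

The background is any one dimensional transonic shock. It consists of a supersonic solution $\bar U^-=(\bar\rho^-,\bar u^-,0)(x)$ on $[L_0,L_s]$ and a subsonic solution $\bar U=(\bar\rho,\bar u,0)(x)$ on $[L_s,L_1]$, where $L_0<L_s<L_1$. They have the same mass flux $J>0$, and the same value of $\rho u^2+p$ at $L_s$. Both are extended slightly beyond $L_s$ as solutions. Let $\bar B$ be the Bernoulli constant of $\bar U$, and $P_e=\bar p(L_1)$. If $f>0$ everywhere, then every shock position is possible, and $P_e$ decreases strictly from a value $P_0$ to a value $P_1$ as $L_s$ moves from $L_0$ to $L_1$ \cite[Lemma 1.1]{WY}.

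To state the condition on the force, set
\[
a=\frac1{\bar u}\Big(1-\frac{\bar u^2}{c^2(\bar\rho)}\Big)>0,\qquad \ell=(\bar u^--\bar u)(L_s)>0,\qquad \beta=\frac{f(L_s)}{\bar u^-(L_s)} .
\]
For $\lambda\geq0$, let $\phi=\phi_\lambda$ solve
\begin{equation}\label{phi}
(a\phi'-\beta\bar u^{-2})'=\lambda\phi/\bar u,\qquad \phi(L_s)=1,\qquad (a\phi'-\beta\bar u^{-2})(L_s)=0 .
\end{equation}

\begin{lemma}\label{ode}
The function $\lambda\mapsto\phi_\lambda'(L_1)$ has no zero in $[0,\infty)$ if $f(L_s)>0$. Its only zero is $0$ if $f(L_s)=0$. It has exactly one zero $\lambda_*$ if $f(L_s)<0$, and then $\lambda_*>0$.
\end{lemma}

\begin{proof}
For $\lambda=0$ we have $a\phi'=\beta\bar u^{-2}$. For $\lambda>0$, let $\zeta$ solve $(\bar u\zeta')'=\lambda\zeta/a$ with $\zeta(L_s)=1$, $\zeta(L_1)=0$. The derivative of $\lambda^{-1}\bar u\zeta'(a\phi'-\beta\bar u^{-2})-\phi\zeta$ is $-\beta\zeta/(a\bar u^2)$. Since $\zeta'(L_1)<0$, integration gives
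\[
\lambda^{-1}\big(a\bar u|\zeta'|\phi'\big)(L_1)=1+\beta H(\lambda),\qquad H(\lambda)=\frac{|\zeta'(L_1)|}{\lambda\bar u(L_1)}+\int_{L_s}^{L_1}\frac{\zeta}{a\bar u^2}\,dx .
\]
By the maximum principle, $0\leq\zeta\leq1$, and $\zeta$ and $|\zeta'(L_1)|$ are nonincreasing in $\lambda$. The equation shows that $\zeta\to0$ in distributions as $\lambda\to\infty$. Thus $H$ decreases strictly from $\infty$ to $0$, and the lemma follows.
\end{proof}

Let $\Gamma=\prod_{i=1}^d(\pi/l_i)\mathbb Z$. Our hypothesis on the force is
\begin{equation}\label{N}
f(L_s)>0,\qquad\text{or}\qquad f(L_s)<0\ \text{ and }\ \lambda_*\notin\{|k|^2:k\in\Gamma\}.
\end{equation}

The incoming flow is $\bar U^-$ unless stated otherwise. A \emph{transonic shock solution with exit pressure $P$} consists of a front $\xi\in C^1(\overline D)$, $L_0<\xi<L_1$, and a bounded subsonic solution $U$ of \eqref{euler} in $\Omega^+=\{\xi(y)<x<L_1\}$, of class $C^1$ in $\overline{\Omega^+}\setminus\{x=L_1\}$. The velocity is tangent to the walls. On the front, with unit normal $\mathbf n$,
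\begin{equation}\label{RH}
[\rho\bu\cdot\mathbf n]=0,\qquad[\rho(\bu\cdot\mathbf n)\bu+p\mathbf n]=0,\qquad[p]>0 .
\end{equation}
Finally, $U(x,\cdot)$ converges in $L^1(D)$ as $x\to L_1$, and the pressure of the limit is $P$.

Define the stagnation pressure $P^*$ and the sonic pressure $P_*$ at the exit by
\[
h\big((P^*)^{1/\gamma}\big)=\bar B+\bar\Phi(L_1),\qquad P_*=\Big(\frac2{\gamma+1}\Big)^{\frac\gamma{\gamma-1}}P^* .
\]
Then $P_*<P_e<P^*$. The main result concerns the two dimensional problem of \cite{WY}.

\begin{theorem}\label{thmA}
Let $d=1$ and assume \eqref{N}. Fix a compact interval $I\subset(P_*,P^*)$, an exponent $\kappa>1$ and $\alpha\in(0,1)$. There are $\epsilon_0,C>0$ such that every measurable $P:D\to I$ with
\[
\epsilon:=\|P-P_e\|_{L^\kappa(D)}\leq\epsilon_0
\]
is the exit pressure of a transonic shock solution with the following properties.

{\rm(i)} One has $C^{-1}\leq|\bu|\leq c-C^{-1}$ and $\bu=|\bu|(\cos\theta,\sin\theta)$ with $\theta$ continuous in $\Omega^+$, and
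\[
\|\xi-L_s\|_{C^{3,\alpha}(\overline D)}+\|B-\bar B\|_{W^{1,\infty}(\Omega^+)}+\|(\rho-\bar\rho,\theta)\|_{L^2(\Omega^+)}\leq C\epsilon .
\]

{\rm(ii)} $|U-\bar U|\leq C\epsilon/(L_1-x)$, and $\|U-\bar U\|_{C^{2,\alpha}(\Omega^+\cap\{x<L_1-t\})}\leq C_t\epsilon$ for each $t>0$.

{\rm(iii)} If the even periodic extension of $P$ is smooth, then $U\in C^{2,\alpha}(\overline{\Omega^+})$.
\end{theorem}

Since $P$ takes values in $I$, smallness in $L^\kappa$ is the same as smallness in $L^1$. In particular $P$ may have jumps of order one. The interval $(P_*,P^*)$ cannot be replaced by a larger open interval, because a subsonic state at the exit with $B=\bar B+O(\epsilon)$ has its pressure within $O(\epsilon)$ of $[P_*,P^*]$.

The second result gives a uniform estimate and uniqueness, in any dimension. We always extend functions from $D$ to the torus $\T=\prod_i\mathbb R/2l_i\mathbb Z$ by reflection: $v_i$ is odd in $y_i$, and all other reflections are even. Norms of the data refer to these extensions. If $\omega_g$ is the modulus of continuity of $g$, put
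\[
\|g\|_{(0)}=\|g\|_{L^\infty}+\int_0^1\frac{\omega_g(t)}t\,dt,\qquad \|g\|_{(s)}=\|g\|_{C^s(\T)}\quad(s>0,\ s\notin\mathbb N).
\]

\begin{theorem}\label{thmB}
Let $d\geq1$ and assume \eqref{N}. Let $s=0$ or $s\in(0,\infty)\setminus\mathbb N$, and $N=\lfloor s\rfloor+1$. Let $\Phi(x,y)$ be a potential, and let the incoming flow $U^-$ solve \eqref{euler} on the domain of $\bar U^-$. There are $\epsilon_0,C>0$, independent of $P,U^-,\Phi$, such that if
\[
\epsilon:=\|P-P_e\|_{(s)}+\|U^--\bar U^-\|_{C^{N+4}}+\|\Phi-\bar\Phi\|_{C^{N+4}}\leq\epsilon_0,
\]
then there is a transonic shock solution with exit pressure $P$ and
\begin{equation}\label{estB}
\|\xi-L_s\|_{C^{s+1}(\overline D)}+\|U-\bar U\|_{C^s(\overline{\Omega^+})}\leq C\epsilon .
\end{equation}
It is unique in a fixed neighborhood of the background in the space $\mathcal X_0$ of Section 2. This neighborhood contains all solutions whose extensions are sufficiently close to the background in $C^{1,\alpha}$.
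\end{theorem}

The case $d=1$, $s=2+\alpha$, $f>0$ is the theorem of \cite{WY}. For $s<1$ no compatibility condition is imposed on $P$. The last result shows that the hypotheses and conclusions above are sharp in three respects. Write $\delta(U,\xi)=\|\xi-L_s\|_{L^\infty}+\|U-\bar U\|_{L^\infty(\Omega^+)}$.

\begin{theorem}\label{thmC}
{\rm(i)} If \eqref{N} fails, there is $P_{ex}\in C^\infty(\T)$ such that, for small $\epsilon>0$, every solution with exit pressure $P_e+\epsilon P_{ex}$ has $\delta(U,\xi)\geq C^{-1}\sqrt\epsilon$. For $d=1$ the conclusion of Theorem \ref{thmA} fails as well.

{\rm(ii)} Assume \eqref{N}, and let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is $P_{ex}$ with $\omega_{P_{ex}}\leq2\omega$ such that no sequence of solutions with exit pressures $P_e+\epsilon_nP_{ex}$, $\epsilon_n\downarrow0$, satisfies $\delta(U_n,\xi_n)=O(\epsilon_n)$.

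{\rm(iii)} Let $d=1$, $f>0$, and let $P_e\in(P_1,P_0)$ be close enough to $P_0$. There are smooth exit pressures, constant near the walls and arbitrarily close to $P_e$ in $L^\infty$, for which no transonic shock solution $U\in C^1(\overline{\Omega^+})$ has $u>0$ in $\overline{\Omega^+}$. No closeness to the background is assumed here.
\end{theorem}

\begin{remark}
By part (iii), the axial velocity in Theorem \ref{thmA} must sometimes lose its sign. This can happen only within distance $O(\epsilon)$ of the exit. If gas enters through the exit, its Bernoulli function is not among the data, and we select it by taking $B$ to be a single function of the stream function. We do not prove uniqueness in Theorem \ref{thmA}, and we do not know whether that theorem holds for $d\geq2$. In Theorem \ref{thmB} the incoming flow and the force are assumed smoother than in \cite{WZZ}.
\end{remark}

We do not use the deformation-curl decomposition of \cite{WY,WZZ}. For Theorem \ref{thmB} we label each streamline by its exit point. The rough function $P$ is then never composed with an unknown, and the classical Cauchy--Weber identity prevents a loss of derivatives. The use of Lagrangian coordinates in critical spaces follows Danchin and Mucha \cite{DM}; the norms of Chemin--Lerner type and Meyer's telescoping argument are described in \cite{BCD}. For Theorem \ref{thmA} the flow near the exit is not a small perturbation. There we use the classical elliptic system for the pressure and the flow angle, together with a conservation law of the kind found for potential flows by Loewner \cite{Lo} and Morawetz \cite{Mo}. The point is that the determinant of its flux is coercive on the whole subsonic range, for all values of the angle.

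Section 2 reformulates the problem in streamline coordinates. Section 3 solves the linear system and proves Theorem \ref{thmB}. Section 4 contains the a priori estimates near the exit and the proof of Theorem \ref{thmA}. Theorem \ref{thmC} is proved in Section 5.

\section{Reformulation of the problem}

From now on the cross section is $\T$ and all functions have the parities fixed above, so the wall condition holds automatically. Fourier coefficients $\hat g(k)$ are indexed by $k\in\Gamma$.

\subsection{Function spaces}
We use variables $(z,\eta)\in[L_s,L_1]\times\T$. On functions of these variables, $\nabla$, $\dv$ and $\curl$ act in $\eta$ only. Here $\curl R=(\p_iR_j-\p_jR_i)_{i,j}$, and $\|\cdot\|$ is the norm of $L^\infty(\T)$.

Let $S_j$, $j\geq0$, be the multiplier $\chi(2^{-j}|k|)$, where $\chi$ is smooth, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. For a nonnegative sequence $(g_j)_{j\geq0}$ let $g_j^*=\sup_{i\geq\max(j,0)}g_i$ and
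\[
\|(g_j)\|_0=\sum_{j\geq0}g_j^*,\qquad \|(g_j)\|_s=\sup_j2^{js}g_j\quad(s>0).
\]
Since $N>s$, in both cases
\begin{equation}\label{seq}
\sum_jg_j+\|(g^*_{j-2})\|_s+\Big\|\Big(\sum_{i\leq j+3}2^{N(i-j)}g_i\Big)\Big\|_s\leq C\|(g_j)\|_s .
\end{equation}
Set
\[
|F|_1=\int_{L_s}^{L_1}\|F(z)\|\,dz+\sup_z\,(L_1-z)\|F(z)\| .
\]
Let $\cD$, $\cM$, $\cF$ be the Banach spaces of continuous functions on $\T$, $[L_s,L_1]\times\T$, $[L_s,L_1)\times\T$, with the respective norms
\[
\big\|(\|\Delta_jg\|)\big\|_s,\qquad\big\|(\sup\nolimits_z\|\Delta_jg(z)\|)\big\|_s,\qquad\big\|(|\Delta_jg|_1)\big\|_s .
\]
Define also
\[
\cD^1=\{g:g,\nabla g\in\cD\},\qquad\cA=\{g:g,\p_zg\in\cF\},\qquad\cE=\{g\in\cA:\nabla g\in\cF\}.
\]
The following facts are checked on each dyadic block. We have $\cD\subset\cA\subset\cM\subset\cF$ and $\cD^1\subset\cE$. Integration in $z$ maps $\cF$ to $\cA$ and $\cE$ to $\cE$. The trace at $L_s$ maps $\cF$ to $\cD$ and $\cE$ to $\cD^1$, and the trace at $L_1$ maps $\cM$ to $\cD$. Moreover $\|g\|_\cD\leq C\|g\|_{(s)}$. Indeed $\cD=C^s$ for $s>0$, and $\|\Delta_jg\|\leq C\omega_g(2^{-j})$ for $j\geq1$.

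\begin{lemma}\label{alg}
Multiplication is bounded from $\cM\times\cF$ to $\cF$, and $\cD,\cD^1,\cM,\cA,\cE$ are algebras. If $\mathcal Z$ is one of these algebras, then $(G,g)\mapsto G(\cdot,g(\cdot))$ is a $C^1$ map from $C_b^{N+4}\times\mathcal Z^n$ to $\mathcal Z$.
\end{lemma}

\begin{proof}
Put $g_j=\sup_z\|\Delta_jg\|$ and $F_j=|\Delta_jF|_1$. The term $\Delta_j(\Delta_ig\,\Delta_{i'}F)$ vanishes if $\max(i,i')<j-2$. It also vanishes if $\max(i,i')>j+3$ and $|i-i'|>2$. Hence
\[
|\Delta_j(gF)|_1\leq Cg^*_{j-2}\sum_iF_i+CF^*_{j-2}\sum_ig_i,
\]
and \eqref{seq} gives the first claim. The same proof applies to $\cM$ and $\cD$. The Leibniz rule gives the other cases.

Next let $G\in C_b^{N+1}$ and let $g$ lie in a bounded subset of $\cM^n$. Write
\[
G(\cdot,g)=G(\cdot,S_0g)+\sum_{i\geq1}m_i\Delta_ig,\qquad m_i=\int_0^1\p_gG(\cdot,S_{i-1}g+t\Delta_ig)\,dt .
\]
The first term has $N$ bounded derivatives in $\eta$. We have $\|\nabla^om_i\|\leq C2^{io}$ for $o\leq N$. Thus Bernstein's inequality gives $\|\Delta_j(m_i\Delta_ig)\|\leq C2^{N(i-j)}g_i$ for $i\leq j+3$. For $i>j+3$ we may replace $m_i$ by $m_i-S_{i-3}m_i$, whose norm is at most
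\[
C2^{-i}\|\nabla m_i\|\leq C2^{-i}\Big(1+\sum_{i'\leq i}2^{i'}g_{i'}\Big).
\]
This is summable in $i$, so these terms contribute at most $Cg_j^*$. By \eqref{seq}, $\|G(\cdot,g)\|_\cM\leq C\|G\|_{C^{N+1}}$. The chain rule now gives $\|G(\cdot,g)\|_{\mathcal Z}\leq C\|G\|_{C^{N+2}}$ on bounded subsets of $\mathcal Z^n$. Applying this to the first two derivatives of $G$ in Taylor's formula proves the last claim.
\end{proof}

\subsection{Streamline coordinates}
The unknown is
\[
W=(\bu-(\bar u(z),0),\ B-\bar B,\ \sigma)\in\mathcal X_s:=\cE^{d+1}\times\cD^1\times\cD^1 .
\]
The streamline which ends at $(L_1,\eta)$ has Bernoulli constant $B(\eta)$ and meets the shock at $x=L_s+\sigma(\eta)$. We parametrize it by $\X=(X_0,Y)$, where
\[
X_0=z+\frac{L_1-z}{L_1-L_s}\sigma,\qquad\vartheta=\frac{\p_zX_0}{u},\qquad Y=\eta-\int_z^{L_1}\vartheta v\,dz' .
\]
Thus $\p_z\X=\vartheta\bu$. The density is defined by $h(\rho)=B+\Phi(\X)-|\bu|^2/2$. Jumps are taken at $z=L_s$, with $U^-$ evaluated at $\X(L_s,\eta)$. Define $\cN(W)=(F,R,r_1,r_2,r_3,r_4)$ by
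\begin{equation}\label{map}
\begin{gathered}
F=\p_z\big(\rho\det(\bu,\p_1\X,\dots,\p_d\X)\big),\qquad R_i=\p_z\bu\cdot\p_i\X+\vartheta\,\p_i\big(B-\tfrac12|\bu|^2\big),\\
r_1=[\rho\bu]\cdot[\bu],\quad r_2=\rho^-\bu^-\cdot[\bu]+[p],\quad(r_3)_i=[\bu]\cdot\p_i\X,\quad r_4=p(L_1,\cdot)-P,
\end{gathered}
\end{equation}
where $\p_i=\p_{\eta_i}$. Let $\mathcal Y_s$ be the space of elements of $\cF\times\cF^d\times\cD^1\times\cD^1\times\cD^d\times\cD$ with
\[
\curl\int_{L_s}^zR\,dz'\in\cF,\qquad\curl r_3\in\cD .
\]
It is a Banach space for the graph norm.

\begin{lemma}\label{reform}
Near the background, $\cN$ is a $C^1$ function of $(W,P,U^-,\Phi)\in\mathcal X_s\times\cD\times C^{N+4}\times C^{N+4}$ with values in $\mathcal Y_s$. If $W$ is small, then $\cN(W)=0$ exactly when $W$ represents a transonic shock solution with exit pressure $P$.
\end{lemma}

\begin{proof}
By Lemma \ref{alg}, the functions $\vartheta,\rho,\X-(z,\eta)\in\cE$ and $\nabla\X\in\cA$ depend in a $C^1$ way on the arguments. So do the six components in \eqref{map}. To treat the two curls, we use $\p_z\X=\vartheta\bu$ to write
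\[
R_i=\p_z(\bu\cdot\p_i\X)-\p_i(\vartheta|\bu|^2)+\vartheta\,\p_iB .
\]
Denote the components of $\bu$ and $\X$ by $u_j$ and $X_j$. In the sense of distributions,
\begin{gather*}
\curl\int_{L_s}^zR\,dz'=\sum_j\nabla u_j\wedge\nabla X_j\Big|_{L_s}^z+\Big(\int_{L_s}^z\nabla\vartheta\,dz'\Big)\wedge\nabla B,\\
\curl r_3=\sum_j\nabla[u_j]\wedge\nabla X_j .
\end{gather*}
Only first derivatives occur, and Lemma \ref{alg} applies again.

For small $W$, the map $\X$ is $C^1$ close to the identity. It is therefore a diffeomorphism onto $\overline{\Omega^+}$, where $\xi=L_s+\sigma\circ Y(L_s,\cdot)^{-1}$. In the physical variables, $U$ is continuous on $\overline{\Omega^+}$ and $C^1$ away from the exit. Liouville's formula gives
\[
F=\vartheta\det(\bu,\p_1\X,\dots,\p_d\X)\,\dv_{x,y}(\rho\bu).
\]
The vector $\mathbf E=\bu\cdot\nabla_{x,y}\bu+\nabla_{x,y}(h-\Phi)$ satisfies $\mathbf E\cdot\bu=\bu\cdot\nabla_{x,y}B=0$ and $\vartheta\,\mathbf E\cdot\p_i\X=R_i$. So $F=0$, $R=0$ is equivalent to \eqref{euler}. The equation $r_3=0$ says that the nonzero vector $[\bu]$ is normal to the front. Given this, $r_1=r_2=0$ is equivalent to the equalities in \eqref{RH}; conversely, those equalities force $[\bu]$ to be normal. Subsonicity and $[p]>0$ hold by continuity.
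\end{proof}

\section{The linear system and the proof of Theorem \ref{thmB}}

\subsection{The linear system}
Let $(\dot u,v,b,\dot\sigma)$ be a variation of $W$ at the background. We replace $\dot u$ and $\dot\sigma$ by
\[
w=b/\bar u-\dot u+\bar u'\dot X_0,\qquad\psi=\ell\dot\sigma,
\]
which is an isomorphism of $\mathcal X_s$. The definition of $\rho$ gives $\dot h=\bar uw+\bar h'\dot X_0$. Since $\bar\rho\bar u$ is constant, it follows that $\dot\rho/\bar\rho+\dot u/\bar u=\bar u^{-2}b-aw$. Since $(J\bar u^-+\bar p^-)'=\bar\rho^-f$, we also have
\[
\dot r_2=\bar\rho(b+f\dot\sigma)-\bar\rho^-f\dot\sigma=\bar\rho(L_s)(b+\beta\psi).
\]
Up to nonzero constant factors in $F,r_1,r_2,r_4$, the derivative $D_W\cN$ at the background is therefore given by
\begin{equation}\label{lin}
\begin{cases}
\p_z(\bar u^{-2}b-aw)+\bar u^{-1}\dv v=F,\qquad\p_zv+\nabla w=R,\\
\bar u^{-2}b-aw=r_1,\quad b+\beta\psi=r_2,\quad v-\nabla\psi=r_3&\text{at }z=L_s,\\
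w=r_4&\text{at }z=L_1 .
\end{cases}
\end{equation}

\begin{proposition}\label{iso}
Under \eqref{N}, system \eqref{lin} defines an isomorphism from $\mathcal X_s$ to $\mathcal Y_s$.
\end{proposition}

\begin{proof}
\emph{Step 1: a single frequency.} Fix $k\in\Gamma$. Once $\hat\psi$ is chosen, the first two lines of \eqref{lin} form an initial value problem for a linear ODE. For zero data its solution is
\begin{equation}\label{mode}
\hat w=-\hat\psi\,\phi'_{|k|^2},\qquad\hat v=ik\hat\psi\,\phi_{|k|^2},\qquad\hat b=-\beta\hat\psi .
\end{equation}
By Lemma \ref{ode}, \eqref{N} says that $\phi'_{|k|^2}(L_1)\neq0$ for all $k\in\Gamma$. So the exit condition determines $\hat\psi$. Hence each dyadic block of \eqref{lin} is uniquely solvable, and it remains to estimate the blocks with $\mu=2^j$ large, uniformly in $j$.

\emph{Step 2: high frequencies.} We omit $\Delta_j$ and put
\begin{align*}
\mathfrak n&=\mu\big(|w|_1+|v|_1+\|b\|+\|\psi\|\big),\\
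\mathfrak d&=|F|_1+|R|_1+\Big|\curl\int_{L_s}^zR\Big|_1+\mu\|r_1\|+\mu\|r_2\|+\|r_3\|+\|\curl r_3\|+\|r_4\|,
\end{align*}
and $\mathfrak e=\mathfrak d+\mathfrak n/\mu$. Note that $\|v(L_s)\|\leq C|v|_1$. The three conditions at $L_s$, used in reverse order, and the equation for $v$ give
\begin{equation}\label{easy}
\mu\|\psi\|+\mu\|b\|+\mu\|w(L_s)\|\leq C\mathfrak e,\qquad|\curl v|_1\leq C\mathfrak d .
\end{equation}
Let $\Lambda$ be the multiplier $|k|$, and put $n=\Lambda^{-1}\dv v$, $\varsigma=(a\bar u)^{-1/2}$ and $w_\pm=w\pm\varsigma n$. Then
\[
\p_zw_\pm=\pm\varsigma\Lambda w_\pm+G_\pm,\qquad|G_\pm|_1\leq C\big(\mathfrak n/\mu+|F|_1+|R|_1\big).
\]
On functions with frequencies in $\mu/2\leq|k|\leq2\mu$, the operator $e^{-t\Lambda}$ has $L^\infty$ norm at most $Ce^{-\mu t/8}$, as one sees from the $L^1$ norm of its localized kernel. Put $g(z)=\|G_+(z)\|+\|G_-(z)\|$, extended by zero, and $E(z)=e^{-c_0\mu|z|}$ with $c_0>0$ small. Duhamel's formula gives
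\begin{equation}\label{duh}
\begin{aligned}
\|w_-(z)\|&\leq CE(z-L_s)\|w_-(L_s)\|+C(E*g)(z),\\
\|w_+(z)\|&\leq CE(z-L_1)\|w_+(L_1)\|+C(E*g)(z).
\end{aligned}
\end{equation}
By Young's inequality and $L_1-z\leq(L_1-z')+|z-z'|$,
\[
\mu|E*g|_1+\mu(E*g)(L_s)+(E*g)(L_1)\leq C|g|_1\leq C\mathfrak e .
\]
Let $\mathfrak b=\mu\|w_-(L_s)\|+\|w_+(L_1)\|$. Using $w_++w_-=2w$ at both ends, we obtain $\mathfrak b\leq C\mathfrak e+C\mu E(L_1-L_s)\mathfrak b$. So $\mathfrak b\leq C\mathfrak e$ for large $\mu$. Since $|E(\cdot-L_s)|_1+\mu|E(\cdot-L_1)|_1\leq C$, \eqref{duh} now gives $\mu|w_\pm|_1\leq C\mathfrak e$. We also have $\mu|v|_1\leq C\mu|n|_1+C|\curl v|_1$. Together with \eqref{easy} this yields $\mathfrak n\leq C\mathfrak e$, and so $\mathfrak n\leq C\mathfrak d$ for large $\mu$. The equations then bound $|\p_zw|_1+|\p_zv|_1$ by $C\mathfrak d$. Taking the sequence norm in $j$ completes the proof.
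\end{proof}

We record one consequence. If $r_4$ is the only nonzero datum, then $|g|_1\leq C\|r_4\|/\mu$, and \eqref{duh} gives $\|w_-(L_1)\|\leq C\|r_4\|/\mu$. For a single frequency $k\neq0$ this reads
\begin{equation}\label{asym}
\frac{ik}{|k|}\cdot\hat v(L_1,k)=\Big(\frac1{\varsigma(L_1)}+O(|k|^{-1})\Big)\hat r_4(k).
\end{equation}

\subsection{Proof of Theorem \ref{thmB}}
By Lemma \ref{reform}, Proposition \ref{iso} and the implicit function theorem, there is a solution with $\|W\|_{\mathcal X_s}\leq C\epsilon$, and it is a $C^1$ function of the data. Since $\mathcal X_s\subset\mathcal X_0$, the case $s=0$ gives uniqueness in a fixed ball of $\mathcal X_0$. If a solution is close to the background in $C^{1,\alpha}$, then so are its streamlines. Its $W$ is then small in $C^{1,\alpha}$, and hence lies in that ball.

It remains to prove \eqref{estB}. Uniformly in $z$, the function $\X-(z,\eta)$ is $O(\epsilon)$ in $C^{s+1}(\T)$, and $V=U\circ\X-\bar U(z)$ is $O(\epsilon)$ in $C^s(\T)$. This gives the bound on $\xi$, and settles the case $s=0$.

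The surfaces $z=\text{const}$ are noncharacteristic for \eqref{euler}, since the normal velocity lies strictly between $0$ and $c$. Together with $\p_z\X=\vartheta\bu$, this shows that $\mathcal V=(V,\sigma,\X-(z,\eta),\nabla(\X-(z,\eta)))$ solves a system
\begin{equation}\label{normal}
\p_z\mathcal V=\sum_iA_i(z,\mathcal V)\p_i\mathcal V+A_0(z,\eta,\mathcal V)
\end{equation}
with $C^{N+3}$ coefficients and $A_0(\cdot,\cdot,0)=O(\epsilon)$ in $C^{N+3}$. The equations for $V$ contain derivatives of $V$ only. If $0<s<1$, then with $t=L_1-z$,
\[
\|\nabla V(z)\|\leq C\epsilon\sum_j2^{-js}\min(2^j,t^{-1})\leq C\epsilon t^{s-1}.
\]
By \eqref{normal}, $\p_zV$ has the same bound, and so $V$ is $O(\epsilon)$ in $C^s$ jointly in $(z,\eta)$. If $s>1$, then $\p_z\mathcal V(z)$ is $O(\epsilon)$ in $C^{s-1}(\T)$. By interpolation, the $\eta$-derivatives of $\mathcal V$ of order at most $\lfloor s\rfloor$ are $O(\epsilon)$ in $C^{s-\lfloor s\rfloor}$ jointly. Equation \eqref{normal} expresses the other derivatives through them. In both cases, composition with $\X^{-1}$ gives \eqref{estB}, also for the extended solution. \qed

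\begin{remark}\label{move}
After an affine change of $z$, the map $\cN$ and its derivative depend continuously on the position of the exit. Hence Theorem \ref{thmB} holds with uniform constants when the exit is moved to any $x_2<L_1$ close to $L_1$, with $P_e$ replaced by $\bar p(x_2)$.
\end{remark}

\section{A priori estimates and the proof of Theorem \ref{thmA}}

In this section $d=1$, $\nabla=(\p_x,\p_y)$ and $\nabla^\perp=(-\p_y,\p_x)$. We solve a large data problem in a thin strip
\[
\cR=(x_1,L_1)\times\T,\qquad x_1=L_1-t_0,
\]
and match it to a solution given by Theorem \ref{thmB}. We use the De Giorgi--Nash and Schauder estimates in their standard forms \cite{GT,ADN}.

\subsection{A conservation law for the flow angle}
Let $\rho,\theta,B$ be $C^1$ functions, and put
\[
q(r)^2=2(B+\bar\Phi-h(r)),\quad q=q(\rho)>0,\quad\mathbf t=(\cos\theta,\sin\theta),\quad\mathbf n=(-\sin\theta,\cos\theta),
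\]
$\bu=q\mathbf t$ and $\varpi=h(\rho)-\bar\Phi$. Direct computation gives
\begin{align*}
\dv(\rho\bu)&=\rho q\big(\p_{\mathbf t}\log\rho+q^{-2}\p_{\mathbf t}(B-\varpi)+\p_{\mathbf n}\theta\big),\\
\bu\cdot\nabla\bu+\nabla\varpi&=(\p_{\mathbf t}B)\,\mathbf t+(q^2\p_{\mathbf t}\theta+\p_{\mathbf n}\varpi)\,\mathbf n .
\end{align*}
So \eqref{euler} is equivalent to $\bu\cdot\nabla B=0$ together with
\begin{equation}\label{E0}
-\nabla^\perp\theta=q^{-2}\nabla\varpi-(\p_{\mathbf t}\log\rho)\,\mathbf t .
\end{equation}
Moreover, \eqref{E0} alone implies
\begin{equation}\label{defect}
\dv(\rho\bu)=q^{-2}\rho\bu\cdot\nabla B .
\end{equation}
In terms of $\vr=\rho-\bar\rho(x)$ and $b=B-\bar B$, equation \eqref{E0} reads
\begin{equation}\label{E}
-\nabla^\perp\theta=A\nabla\vr+\mathbf k,\qquad A=\frac{c^2\Id-\bu\otimes\bu}{\rho q^2},\qquad\mathbf k=\bar\rho'Ae_1-fq^{-2}e_1 .
\end{equation}

We may assume $P_e\in I$. Let $K_0=\{P^{1/\gamma}-\bar\rho(L_1):P\in I\}$. Choose a compact interval $K$ containing $K_0$ in its interior, such that $\bar\rho(L_1)+K$ lies strictly between the sonic and stagnation densities. If $t_0$ and $b_0>0$ are small, all states with
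\begin{equation}\label{range}
x\in[x_1,L_1],\qquad\vr\in K,\qquad|b|\leq b_0,\qquad\theta\in\mathbb R
\end{equation}
satisfy $C^{-1}\leq q\leq c-C^{-1}$. On this set $A$ and $\mathbf k$ are smooth functions of $(x,\vr,\theta,b)$, periodic in $\theta$. The matrix $A$ is uniformly positive definite, and $\mathbf k=0$ when $\vr=\theta=b=0$. Constants in this subsection do not depend on $t_0$.

For $\nu\in K$, define the symmetric matrix
\begin{equation}\label{T}
T^\nu=\int_{\bar\rho(x)+\nu}^{\rho}\frac{(\gamma+1)r^\gamma\,\Id-\rho\bu\otimes\bu-p(\rho)\,\Id}{r^2q(r)^2}\,dr .
\end{equation}

\begin{lemma}\label{law}
Let $U$ be a $C^1$ solution of \eqref{euler} in $\cR$ which satisfies \eqref{range} and $|\nabla b|\leq1$. Then $T^\nu=(\vr-\nu)M^\nu$ with $C^{-1}\Id\leq M^\nu\leq C\,\Id$, and
\begin{equation}\label{cons}
\dv T^\nu+\nabla^\perp\theta=S^\nu,\qquad|S^\nu|\leq C,\qquad|S^0|\leq C(|\vr|+|\theta|+|b|).
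\end{equation}
\end{lemma}

\begin{proof}
Fix a point. The function $r\mapsto rq(r)^2+r^\gamma$ has derivative $q(r)^2-c(r)^2$. So it is largest at the sonic density $\rho_*$, where it equals $(\gamma+1)\rho_*^\gamma$. Hence the numerator in \eqref{T} is at least $(\gamma+1)(r^\gamma-\rho_*^\gamma)\Id$. This is uniformly positive for $r\in\bar\rho+K$, which proves the first claim.

Now take the divergence of \eqref{T}. The upper limit contributes
\[
A\nabla\rho=-\nabla^\perp\theta+fq^{-2}e_1 .
\]
The integrand contributes $O(|\vr-\nu|)$, because $\dv(\rho\bu\otimes\bu+p\,\Id)=\rho fe_1$ and $\nabla(B+\bar\Phi)$ are bounded. The contribution of the lower limit, added to $fq^{-2}e_1$, is a smooth function of $(x,\vr,\theta,b,\nu)$, periodic in $\theta$. At $\vr=\theta=b=\nu=0$ it equals $-\mathbf k=0$.
\end{proof}

The first component of \eqref{cons} gives
\begin{equation}\label{weak}
\|T^\nu_{11}(x,\cdot)-T^\nu_{11}(L_1,\cdot)\|_{H^{-1}(\T)}\leq C(L_1-x)^{1/2}\|(T^\nu_{12},\theta,S^\nu)\|_{L^2(\cR)} .
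\end{equation}
The next estimate involves no derivative of the exit pressure and no smallness of its amplitude.

\begin{proposition}\label{L2}
If $t_0$ is small and the solution in Lemma \ref{law} is $C^1$ on $\overline\cR$, then
\[
\|(\vr,\theta)\|_{L^2(\cR)}\leq C\big(\|\vr(L_1,\cdot)\|_{L^\kappa}+\|\theta(x_1,\cdot)\|_{L^\infty}+\|b\|_{L^\infty}\big).
\]
\end{proposition}

\begin{proof}
Write $T=T^0$, $S=S^0$, $Z_1=(T_{11},T_{12}-\theta)$ and $Z_2=(T_{12}+\theta,T_{22})$. Then $\dv Z_i=S_i$, $|Z_i|\leq C|(\vr,\theta)|$, and
\begin{equation}\label{coerc}
\det(Z_1,Z_2)=\det T+\theta^2\geq C^{-1}(\vr^2+\theta^2).
\end{equation}
Define
\begin{align*}
E_1&=\sum_{k\in\Gamma}\hat T_{11}(L_1,k)\,e^{|k|(x-L_1)+iky}\,(1,i\sgn k)-e_1\int_x^{L_1}S_1\,dx',\\
E_2&=(T_{12}+\theta)(x_1,y)\,e_1+e_1\int_{x_1}^xS_2\,dx' .
\end{align*}
The fields $Z_i-E_i$ are divergence free. Their normal components vanish on $x=L_1$ for $i=1$, and on $x=x_1$ for $i=2$. Thus $Z_i-E_i=\nabla^\perp\chi_i$ with single valued $\chi_i\in H^1(\cR)$, where $\chi_1=0$ on $x=L_1$ and $\chi_2=0$ on $x=x_1$. It follows that $\int_\cR\det(Z_1-E_1,Z_2-E_2)=0$. By \eqref{coerc},
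\[
\|(\vr,\theta)\|_{L^2}\leq C\|(E_1,E_2)\|_{L^2}\leq C\big(\|T_{11}(L_1,\cdot)\|_{H^{-1/2}}+\|\theta(x_1,\cdot)\|_{L^\infty}+t_0\|S\|_{L^2}\big).
\]
Here we used $|T_{12}|\leq C|uv|\leq C|\theta|$. Finally $L^\kappa(\T)\subset H^{-1/2}(\T)$ and $|T_{11}|\leq C|\vr|$, and by \eqref{cons} the part of $t_0\|S\|_{L^2}$ containing $(\vr,\theta)$ can be absorbed.
\end{proof}

We need two more estimates, which hold for any coefficient $A$ built from states in \eqref{range}. Suppose that $-\nabla^\perp\tilde\theta=A\nabla\tilde\vr+\tilde{\mathbf k}$ in a strip of thickness at most $t_0$. If $\tilde\theta=0$ on the left side and $\tilde\vr=0$ on the right side, then $\int\nabla^\perp\tilde\theta\cdot\nabla\tilde\vr=0$. The energy estimate and Poincar\'e's inequality give
\begin{equation}\label{energy}
\|(\tilde\vr,\tilde\theta)\|_{L^2}\leq Ct_0\|\tilde{\mathbf k}\|_{L^2}.
\end{equation}
Suppose instead that the strip is $\cR$, that $\tilde{\mathbf k}$ and $\p_y\tilde\theta(x_1,\cdot)$ are bounded by a fixed constant, and that $\tilde\vr(L_1,\cdot)$ takes values in $K_0$. Then $A\nabla\tilde\vr+\tilde{\mathbf k}-\p_y\tilde\theta(x_1,y)e_1$ is divergence free and has zero normal component on $x=x_1$. Stampacchia's truncation argument gives
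\begin{equation}\label{max}
\operatorname{dist}(\tilde\vr,K_0)\leq C|\cR|^{1/2}\leq Ct_0^{1/2}\quad\text{in }\cR .
\end{equation}
The Sobolev constant in that argument is independent of $t_0$, by reflection across $x=x_1$ and extension by zero.

\subsection{The fixed point map}
Fix $t_0$ so small that Proposition \ref{L2} holds, that \eqref{max} keeps $\tilde\vr$ in the interior of $K$, and that the factor $Ct_0$ in \eqref{energy} is small compared with the reciprocal of the Lipschitz constants of $A$ and $\mathbf k$. From now on constants may depend on $t_0$.

Let $s=2+\alpha$ and $s'=2+\alpha/2$. Let $x_2\in(L_1-t_0/2,L_1)$ be close to $L_1$. For small even $g\in C^s(\T)$, Remark \ref{move} gives a transonic shock solution $U^g$ in $\{x\leq x_2\}$ whose density on $x=x_2$ is $\bar\rho(x_2)+g$. Let $\theta_g$ be its flow angle on $x=x_1$. Its normalized stream function on $[x_1,x_2]\times\mathbb R$ is $\Psi^g=J^{-1}\int_0^y\rho^gu^g\,dy'$. Since $u^g>0$, we can write $B^g=\bar B+\cB_g(\Psi^g)$ with an even function $\cB_g$ on $\T$. By \eqref{estB},
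\begin{equation}\label{bulk}
\|\theta_g\|_{C^s}+\|\cB_g\|_{C^s}\leq C\|g\|_{C^s},
\end{equation}
with $C$ independent of $x_2$. Both functions depend continuously on $g$ in the uniform norm.

Assume first that $P$ is smooth on $\T$, and put $\vr_{ex}=P^{1/\gamma}-\bar\rho(L_1)$. Consider quadruples $(\vr,\theta,b,g)\in C^{s'}(\overline\cR)^3\times C^s(\T)$, with $\theta$ odd in $y$ and the others even. Let $\mathcal J$ be the mean of $\rho u$ over $\cR$. Let $\mathcal O$ be the bounded open neighborhood of $0$ defined by
\[
\vr(\overline\cR)\subset\operatorname{int}K,\quad\|b\|_{L^\infty}<b_0,\quad\mathcal J>J/2,\quad\|g\|_{C^s}<\delta_0,\quad\|(\vr,\theta,b)\|_{C^{s'}}<M .
\]
We shall choose $x_2$, $\delta_0$, $\epsilon_0$ and $M$ in this order. Only $M$ will depend on $P$.

For $\tau\in[0,1]$, define $\mathcal T_\tau(\vr,\theta,b,g)=(\tilde\vr,\tilde\theta,\tilde b,\tilde g)$ on $\overline{\mathcal O}$ as follows. Evaluate $A$, $\mathbf k$ and $\rho\bu$ at $(\vr,\theta,b)$, and solve
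\[
-\nabla^\perp\tilde\theta=A\nabla\tilde\vr+\mathbf k,\qquad\tilde\theta(x_1,\cdot)=\tau\theta_g,\qquad\tilde\vr(L_1,\cdot)=\tau\vr_{ex}.
\]
This is the equation $\dv(A\nabla\tilde\vr+\mathbf k)=0$, with conormal datum $\tau\theta_g'$ on one boundary circle and a Dirichlet datum on the other. Since $\theta_g'$ has mean zero, $\tilde\theta$ is single valued. Next solve $\Delta\chi=\dv(\rho\bu)$ with $\chi=0$ on $\p\cR$, and define $\Psi$ by
\[
\rho\bu-\nabla\chi=-\mathcal J\nabla^\perp\Psi,\qquad\Psi(x,0)=0 .
\]
Then $\Psi-y$ is odd and periodic. Set
\[
\tilde b=\tau\cB_g(\Psi),\qquad\tilde g=\tilde\vr(x_2,\cdot).
\]
By Schauder estimates, $(\tilde\vr,\tilde\theta,\tilde b)$ is bounded in $C^s(\overline\cR)$ and $\tilde g$ is bounded in $C^{s'+1}(\T)$. Together with interpolation, this shows that $\mathcal T$ is compact and continuous on $[0,1]\times\overline{\mathcal O}$.

\subsection{Proof of Theorem \ref{thmA}}
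\emph{Step 1: estimates for fixed points.} Consider a fixed point of $\mathcal T_\tau$ in $\overline{\mathcal O}$, and put $\delta=\|g\|_{C^s}$. Since $\nabla b$ is parallel to $\nabla\Psi$, \eqref{defect} becomes $\Delta\chi=q^{-2}\nabla b\cdot\nabla\chi$. The maximum principle gives $\chi=0$. Thus $\bu\cdot\nabla B=0$, and the fixed point solves \eqref{euler}.

Now $|\nabla\Psi|=\rho q/\mathcal J\leq C$. For small $\delta_0$, \eqref{bulk} and Proposition \ref{L2} give
\begin{equation}\label{ap}
\|b\|_{W^{1,\infty}}\leq C\delta,\qquad\|(\vr,\theta)\|_{L^2(\cR)}+|\mathcal J-J|\leq C(\epsilon+\delta),
\end{equation}
with $C$ independent of $x_2$, $M$ and $P$. By \eqref{max}, $\vr$ stays in the interior of $K$.

Eliminating either unknown from \eqref{E} gives a uniformly elliptic equation in divergence form for the other one. Its source is the divergence of a field bounded by $C\min(1,|\vr|+|\theta|+|b|)$. Caccioppoli's inequality bounds this field in $L^4_{\rm loc}$, and the De Giorgi--Nash estimate gives H\"older bounds. Schauder estimates can then be iterated, because $b=\tau\cB_g(\Psi)$ and $\nabla\Psi$ is a smooth function of the state. For $\cR'\Subset\cR$ we obtain
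\begin{equation}\label{int}
\|(\vr,\theta)\|_{C^{s+1}(\cR')}+\|b\|_{C^s(\cR')}\leq C_{\cR'}(\epsilon+\delta).
\end{equation}
On a disc of radius $(L_1-x)/2$, the rescaled local bound gives
\begin{equation}\label{point}
|(\vr,\theta)(x,y)|\leq C\,\frac{\epsilon+\delta}{L_1-x}\qquad(x\geq x_2).
\end{equation}
The corresponding estimates up to the boundary bound $\|(\vr,\theta,b)\|_{C^s(\overline\cR)}$ by a constant which depends on the smooth function $P$ but not on $M$. Here $\theta$ has Dirichlet data on $x=x_1$ and conormal data given by $\tau\vr_{ex}'$ on the exit. We take $M$ so large that no fixed point reaches it.

\emph{Step 2: the size of $g$.} We claim that, for $x_2$ close enough to $L_1$, there are $\delta_0$ and $C$ such that all fixed points, for all $\tau$, $M$ and $P$, satisfy
\begin{equation}\label{claim}
\delta\leq C\epsilon .
\end{equation}
If this fails for a given $x_2$, there are fixed points with $0<\delta_n\to0$ and $\epsilon_n/\delta_n\to0$. By \eqref{ap} and \eqref{int}, a subsequence of $(\vr_n,\theta_n)/\delta_n$ converges in $C^s_{\rm loc}(\cR)$ to a limit with
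\[
\|(\vr_\infty,\theta_\infty)\|_{L^2(\cR)}\leq C,\qquad\|\vr_\infty(x_2,\cdot)\|_{C^s}=1 .
\]
Also $\Psi_n\to y$ uniformly. By \eqref{bulk} we may assume that $b_n/\delta_n\to b_\infty(y)$, with $\|b_\infty\|_{C^s}\leq C$. These constants do not depend on $x_2$.

The limit solves the linearization of \eqref{E} at the background. This is an elliptic system for $(\vr_\infty,\theta_\infty)$ whose coefficients are smooth functions of $x$ alone. In the interior, $T^0_{11}/\delta_n$ converges to $\vr_\infty$ times the background value of $A_{11}$. On the exit it tends to zero in $L^\kappa$. So \eqref{weak} and \eqref{ap} give
\[
\|\vr_\infty(x,\cdot)\|_{H^{-1}}\leq C(L_1-x)^{1/2}.
\]
The mollifications of the limit in $y$ are therefore smooth up to the exit, and their first component vanishes there. We apply the boundary Schauder estimate to them and remove the mollification. This bounds $\vr_\infty$ in $C^{s+1}([L_1-t_0/2,L_1]\times\T)$, independently of $x_2$. Hence $1\leq C(L_1-x_2)$, which is false for $x_2$ close to $L_1$. This proves \eqref{claim}.

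\emph{Step 3: existence for smooth $P$.} Decrease $\delta_0$ if necessary, and then take $\epsilon_0$ small. By Steps 1 and 2, no $\mathcal T_\tau$ has a fixed point on $\p\mathcal O$. A fixed point of $\tau\mathcal T_0$, $0\leq\tau\leq1$, has $b=0$. By \eqref{energy} it satisfies $\|(\vr,\theta)\|_{L^2}\leq\frac12\|(\vr,\theta)\|_{L^2}$, so it is zero. By homotopy invariance, the Leray--Schauder degree of $\Id-\mathcal T_1$ on $\mathcal O$ is $1$. Thus $\mathcal T_1$ has a fixed point.

This fixed point agrees with $U^g$ on $(x_1,x_2)\times\T$. To see this, let $(\vr',\theta',b',\Psi')$ be the difference of the two flows there. Then $\theta'=0$ on $x=x_1$ and $\vr'=0$ on $x=x_2$. For each flow, $\Psi(x,0)=0$ and $\p_y\Psi$ is $\rho u$ divided by its mean. Therefore
\[
\|b'\|_{L^2}\leq C\delta\|\Psi'\|_{L^2}\leq C\delta\|(\vr',\theta',b')\|_{L^2}.
\]
Subtracting the two copies of \eqref{E} gives
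\[
-\nabla^\perp\theta'=A\nabla\vr'+(A-A^g)\nabla\vr^g+\mathbf k-\mathbf k^g,\qquad|\nabla\vr^g|\leq1 .
\]
By \eqref{energy} and the choice of $t_0$, the difference vanishes. The two flows thus form one transonic shock solution in $C^{2,\alpha}(\overline{\Omega^+})$. Properties (i) and (ii) follow from \eqref{estB} and \eqref{ap}--\eqref{claim}.

\emph{Step 4: measurable $P$, and the existence of a trace.} Let $P_n$ be even mollifications of $P$. They take values in $I$, satisfy $\|P_n-P_e\|_{L^\kappa(D)}\leq\epsilon$, and converge to $P$ almost everywhere. A subsequence of the solutions $(U_n,\xi_n)$ converges in $C^2$ away from the exit. The limit $(U,\xi)$ satisfies \eqref{euler}, \eqref{RH}, (i) and (ii). Only the exit condition remains to be checked.

The vorticity of $U$ is bounded, since its modulus is $|\nabla B|/q$. Write $\mathbf m=\rho\bu=-\nabla^\perp\varphi$. The density is a smooth function of $(|\mathbf m|^2,B,x)$, so the bound on the vorticity becomes the usual stream function equation
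\[
(c^2-u^2)\varphi_{xx}-2uv\,\varphi_{xy}+(c^2-v^2)\varphi_{yy}=O(1).
\]
Uniform ellipticity in two variables gives $|\nabla^2\varphi|^2\leq C(1-\det\nabla^2\varphi)$. On the other hand, $\dv\dv(\mathbf m\otimes\mathbf m)=-2\det\nabla^2\varphi$. Hence
\[
\int_\T|\nabla U|^2dy\leq C+C\frac{d^2}{dx^2}\int_\T(\rho u)^2dy .
\]
The last integral is bounded, so Taylor's formula yields
\begin{equation}\label{sq}
\int_{x_2}^{L_1}(L_1-x)\|\nabla U(x,\cdot)\|_{L^2}^2\,dx<\infty .
\end{equation}

Use $t=L_1-x$ as a variable. Each of the pairs $(g_1,g_2)=(\rho u,\rho v)$ and $(g_1,g_2)=(v,-u)$ is bounded and satisfies $\p_tg_1=\p_yg_2+O(1)$. So $g_1(t)$ has a weak limit $g_1(0)$. If $Q_t$ denotes mollification in $y$ at scale $t$, then
\[
g_1(t)-Q_tg_1(0)=(1-Q_t)g_1(t)+tQ_t\p_yg_2(t)+\int_0^t\p_yQ_t\big(g_2(t')-g_2(t)\big)dt'+O(t).
\]
The $L^2$ norm of the right side is at most
\[
Ct\|\nabla U(t)\|_{L^2}+\frac Ct\int_0^tt'\|\nabla U(t')\|_{L^2}\,dt'+Ct .
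\]
By \eqref{sq}, this tends to zero along some sequence $t_j\in[2^{-j},2^{1-j}]$. Again by \eqref{sq}, the oscillation of $U(t)$ in $L^2$ over $[2^{-j},2^{1-j}]$ tends to zero. Thus $\rho u$ and $v$ converge in $L^2(\T)$ as $x\to L_1$. So does $B$, which is Lipschitz. The relation
\[
\frac{(\rho u)^2}{2\rho^2}+h(\rho)=B+\bar\Phi-\frac{v^2}2
\]
determines $\rho$ continuously from $(\rho u,v,B,x)$ on our compact set of subsonic states. Hence $U(x,\cdot)$ converges in $L^2(\T)$ to a trace $U_*$, with density $\bar\rho(L_1)+\vr_*$.

\emph{Step 5: the value of the trace.} Fix $\nu\in K$. The norm on the right of \eqref{weak} is bounded for $U_n$, uniformly in $n$. Letting $n\to\infty$ and then $x\to L_1$, we find that
\[
T^\nu_{11}(U_n)(L_1,\cdot)\rightharpoonup T^\nu_{11}(U_*)\quad\text{weakly-}*\text{ in }L^\infty(\T).
\]
By Lemma \ref{law}, $T^\nu_{11}$ has the sign of $\vr-\nu$, whatever the angle is. Since $\vr_n(L_1,\cdot)\to\vr_{ex}$ almost everywhere, it follows that $\vr_*\leq\nu$ a.e.\ on $\{\vr_{ex}<\nu\}$ and $\vr_*\geq\nu$ a.e.\ on $\{\vr_{ex}>\nu\}$. Taking all rational $\nu\in K$ gives $\vr_*=\vr_{ex}$ almost everywhere. So the exit pressure is $P$. \qed

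\section{Proof of Theorem \ref{thmC}}

Parts (i) and (ii) rest on the following lemma, which uses no bound on derivatives.

\begin{lemma}\label{fourier}
Fix $k\in\Gamma$ and $x_*\in(L_s,L_1]$. Consider a transonic shock solution with $|\xi-L_s|\leq\delta$, and with $|U-\bar U|\leq\delta$ in $\Omega^+\cap\{x<x_*\}$, where $\delta$ is small. Put $\psi=\ell(\xi-L_s)$. Then
\[
\widehat{(p-\bar p)}(x_*,k)=-J\hat\psi(k)\phi'_{|k|^2}(x_*)+O(\delta^2),\qquad\hat v(x_*,k)=ik\hat\psi(k)\phi_{|k|^2}(x_*)+O(\delta^2).
\]
\end{lemma}

\begin{proof}
The extended flow is a weak solution of \eqref{euler} across the shock and the walls. Let $Z(x)$ be the $k$-th Fourier coefficient of $(\rho u,\rho u^2+p,\rho uv)$ minus its background value. Integrate \eqref{euler} over $|x-L_s|<\delta$. The two flows differ by $O(\delta)$ except between the two fronts, and $v=O(\delta)$ everywhere. Since $[\bar p]=J\ell$ and $f(L_s)[\bar\rho]=\bar\rho(L_s)\beta\ell$, we get
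\[
Z(L_s+\delta)=\big(0,\,-\bar\rho(L_s)\beta\hat\psi,\,ikJ\hat\psi\big)+O(\delta^2).
\]
For $x>L_s+\delta$ the flux determines the state smoothly. So $Z$ solves the linearized equations up to $O(\delta^2)$. In the variables $w=(p-\bar p)/J$, $v$ and $b=B-\bar B$, these are $\p_xb=0$ and the first line of \eqref{lin} with $F=0$, $R=0$. To first order,
\[
Z_1=J(\bar u^{-2}\hat b-a\hat w),\qquad Z_2=\bar uZ_1+\bar\rho\hat b,\qquad Z_3=J\hat v .
\]
Thus the initial values agree with those of \eqref{mode} up to $O(\delta^2)$, and Gronwall's inequality finishes the proof.
\end{proof}

\emph{Proof of} (i). By Lemma \ref{ode} there is $k\in\Gamma$ with $\phi'_{|k|^2}(L_1)=0$. Take $P_{ex}=\prod_i\cos(k_iy_i)$. Lemma \ref{fourier} with $x_*=L_1$ gives $\epsilon\leq C\delta(U,\xi)^2$.

Now let $d=1$, and suppose that there were solutions with properties (i) and (ii) of Theorem \ref{thmA} for all small $\epsilon$. Lemma \ref{law} applies to them near the exit. On the exit, $T^0_{11}P_{ex}\geq C^{-1}\epsilon P_{ex}^2$. By \eqref{weak},
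\[
\epsilon^{-1}\int_\T T^0_{11}(x,y)P_{ex}(y)\,dy\geq C^{-1}-C(L_1-x)^{1/2}.
\]
For fixed $x<L_1$, Lemma \ref{fourier} shows that the left side is at most $C|\phi'_{|k|^2}(x)|+C_x\epsilon$. Letting $\epsilon\to0$ and then $x\to L_1$ gives a contradiction.

\emph{Proof of} (ii). Let $y_*=l_1/2$ and $P_{ex}=\sgn(y_1-y_*)\,\omega(|y_1-y_*|)$ on $D$. Suppose that such a sequence exists. After passing to a subsequence, $v_n(L_1,\cdot)/\epsilon_n$ and $(\xi_n-L_s)/\epsilon_n$ have weak-$*$ limits in $L^\infty$. By Lemma \ref{fourier}, the first limit has the Fourier coefficients of $v(L_1,\cdot)$ in \eqref{lin}, where $r_4=P_{ex}/J$ is the only nonzero datum. The frequencies of $r_4$ lie on a line, so the error term in \eqref{asym} is absolutely summable by the Cauchy--Schwarz inequality. Hence the conjugate function of $P_{ex}$ is bounded, and so is its conjugate Poisson integral. For a bounded function, that integral differs from the truncated Hilbert transform by a bounded amount. Therefore
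\[
\int_t^{y_*}\frac{P_{ex}(y_*+t')-P_{ex}(y_*-t')}{t'}\,dt'=2\int_t^{y_*}\frac{\omega(t')}{t'}\,dt'
\]
stays bounded as $t\to0$, which is a contradiction.

\emph{Proof of} (iii). Recall that $\varpi=h-\bar\Phi$. Let $\varpi_0$ be the largest value of $\varpi$ immediately behind a normal shock, over all positions in $[L_0,L_1]$. Behind a one dimensional shock we have $\varpi'=-\bar u\bar u'>0$. Also the exit pressure decreases strictly with the shock position. So $\varpi_0$ is strictly smaller than the exit value of $\varpi$ which corresponds to $P_0$. For $P_e$ close to $P_0$ we can therefore fix $\varpi_0<\varpi_1<\varpi_2$ such that the exit values of $\varpi$ lie in $(\varpi_1,\varpi_2)$ whenever $P$ is uniformly close to $P_e$.

Let such a $P$ be monotone on $D$, and suppose that there is a solution in $C^1(\overline{\Omega^+})$ with $u>0$. By \eqref{RH}, the square of the mass flux through the front is $[p]/(1/\rho^--1/\rho)$. This increases with $\rho$ and is at most $J^2$. Hence $\varpi\leq\varpi_0$ on the front. We also have
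\[
c^2-q^2=(\gamma+1)\varpi+(\gamma-1)\bar\Phi-2B .
\]
Every streamline starts on the front, where $c>q$. Along it $B$ is constant and $\bar\Phi$ increases. Thus $c^2-q^2\geq(\gamma+1)(\varpi-\varpi_0)$ in $\Omega^+$. On the set $\{\varpi_1<\varpi<\varpi_2\}$ it follows that $q^{-2}-c^{-2}\geq C^{-1}$ and $c^{-2}\leq C$, with $C$ independent of the solution.

Let $\zeta=\min(\max(\varpi,\varpi_1),\varpi_2)$. It equals $\varpi_1$ near the front, and we extend it upstream by this value. Equation \eqref{E0} can be written as
\[
-\nabla^\perp\theta=(q^{-2}\Id-c^{-2}\mathbf t\otimes\mathbf t)\nabla\varpi-c^{-2}f\cos\theta\,\mathbf t .
\]
Multiply by $\nabla\zeta$ and integrate over $\Omega^+$. Since $|\theta|<\pi/2$, $\theta=0$ on the walls and $P$ is monotone,
\[
\int_{\Omega^+}|\nabla\zeta|^2\leq C+C\Big|\int_D(\theta\,\p_y\zeta)(L_1,y)\,dy\Big|\leq C .
\]
The trace theorem in the fixed nozzle gives $\|P\|_{H^{1/2}(D)}\leq C$, with $C$ independent of $P$. A function with a jump does not belong to $H^{1/2}$. So smooth monotone functions which approximate an arbitrarily small step closely enough violate this bound. They can be taken constant near the walls. \qed

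\begin{thebibliography}{99}
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.
\bibitem{DM} R. Danchin and P. B. Mucha, \emph{A Lagrangian approach for the incompressible Navier--Stokes equations with variable density}, Comm. Pure Appl. Math. 65 (2012).
\bibitem{FX} B. Fang and Z. Xin, \emph{On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure}, Comm. Pure Appl. Math. 74 (2021).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
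\bibitem{LXY} J. Li, Z. Xin and H. Yin, \emph{Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle}, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{LiuXY} L. Liu, G. Xu and H. Yuan, \emph{Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations}, Adv. Math. 291 (2016).
\bibitem{Lo} C. Loewner, \emph{Conservation laws in compressible fluid flow and associated mappings}, J. Rational Mech. Anal. 2 (1953).
\bibitem{Mo} C. S. Morawetz, \emph{On a weak solution for a transonic flow problem}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{WX} S. Weng and Z. Xin, \emph{Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations}, arXiv:2304.02429.
\bibitem{WY} S. Weng and W. Yang, \emph{Structural stability of transonic shock flows with an external force}, arXiv:2208.13013.
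\bibitem{WY2} S. Weng and W. Yang, \emph{Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces}, arXiv:2610.07586.
\bibitem{WZZ} S. Weng, Z. Zhang and Y. Zhou, \emph{Structural stability of three dimensional transonic shock flows with an external force}, arXiv:2312.02688.
\bibitem{YZ} H. Yuan and Q. Zhao, \emph{Stabilization effect of frictions for transonic shocks in steady compressible Euler flows passing three-dimensional ducts}, arXiv:1803.11071.
\bibitem{Z} Z. Zhang, \emph{Transonic shocks for three-dimensional axisymmetric Euler flows with an external force in a perturbed cylinder}, arXiv:2404.14652.
\end{thebibliography}
\end{document}
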